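# Smooth algebraic quantum field theories in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Perin and Schenkel defined smooth algebraic quantum field theories as morphisms of stacks and constructed the scalar and Dirac fields in spacetime dimension one. We treat every dimension $m\ge2$. A smooth family of globally hyperbolic spacetimes admits Green operators in their sense if and only if its causal relation is closed. On all such families, free bosonic and fermionic fields define stack morphisms with values in locally trivial bundles of diffeological $*$-algebras. A change of target is necessary: with the original target stack, Einstein causality forces all local observables on Minkowski space to commute.

## 1. Introduction

Benini, Perin and Schenkel [BPS] call an algebraic quantum field theory *smooth* if it is a morphism from a stack of smooth families of spacetimes to a stack of smooth families of algebras. Their target, denoted here by $\mathbf{Alg}^{\rm sh}$, assigns to a manifold $U$ the sheaves of $*$-algebras over $C^\infty_U$. Pullback is defined by the algebraic tensor product.

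Their main results [BPS, Propositions 5.14–5.16] construct such theories in dimension $m=1$: the scalar field with a smoothly varying mass, and the massless Dirac field with its $U(1)$-symmetry. For $m\geq2$ they pose the following problems.

- **Open Problem 6.1.** Find a notion of global hyperbolicity for families that yields smoothly parametrized Green operators and a well-posed smoothly parametrized Cauchy problem.
- **Open Problem 6.2.** Find a framework in which the linear observables of a free field form a morphism of stacks.

To my knowledge, $m=1$ is the only case treated so far. The closest results in higher dimensions are these.

- Brunetti, Fredenhagen and Verch [BFV] differentiate the Klein–Gordon theory under compactly supported changes of the metric.
- Strohmaier [St] describes the parameter dependence of Green operators microlocally. There the coefficients vary inside a fixed compact set, and there is a common Cauchy temporal function.
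- Moretti, Murro and Volpe [MMV] construct isomorphisms between the field algebras of two paracausally related metrics.

We solve both problems without restricting how the metrics vary at infinity. Theorem A gives a necessary and sufficient condition for Problem 6.1. Theorem B solves Problem 6.2 and extends the main results of [BPS] to all dimensions and to general free fields. It proves more than the problem asks, since the algebras form locally trivial bundles. Theorem C shows that no such extension exists with the target $\mathbf{Alg}^{\rm sh}$.

The operadic and $\infty$-categorical Problems 6.3 and 6.4 of [BPS] are not addressed.

## 2. Definitions and results

Throughout, $m\ge2$ and the signature is $(+,-,\dots,-)$.

### 2.1 Families of spacetimes

A *family* over a manifold $U$ is a fibre bundle $\pi:M\to U$ with connected $m$-dimensional fibres, with a Lorentzian metric $g$, an orientation and a time orientation on the vertical tangent bundle. Every fibre $M_x$ is required to be globally hyperbolic.

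All causal notions are taken inside the fibres. We write $p\le q$ for $q\in J^+(p)$, and $J(A)=J^+(A)\cup J^-(A)$. Supports are closures in the total space.

A closed set $A\subset M$ is *vertically past compact* if $A\cap J^-(K)$ is relatively compact for every compact $K\subset M$. Vertical future compactness is defined dually.

A *Cauchy slice* is an embedded hypersurface $S\subset M$ such that $\pi|_S$ is a submersion and each $S_x$ is a spacelike Cauchy surface of $M_x$. Its future vertical unit normal is denoted by $\nu$.

Let $E\to M$ be a real vector bundle of positive rank. A vertical differential operator $P$ on $E$ is *hyperbolic* if it is of one of two types.

- *Normally hyperbolic:* $P=g^{ab}\partial_a\partial_b+{}$lower order terms. The Cauchy data of a section $u$ are $(u|_S,\nabla_\nu u|_S)$, for a chosen connection $\nabla$.
- *Symmetric hyperbolic:* $P$ has order one and $E$ has a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$. The symbol, defined by $\sigma(d\phi)=[P,\phi]$, is symmetric, and $\langle\sigma(\xi)\cdot,\cdot\rangle$ is positive definite whenever $\xi$ is positive on all nonzero future causal vectors. The Cauchy datum is $u|_S$.

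**Theorem A.** *For a family $M\to U$ the following are equivalent.*

(a) *The relation $\le$ is closed in $M\times M$.*

(b) *$J^+(K)\cap J^-(K')$ is compact for all compact $K,K'\subset M$.*

(c) *There are a complete Riemannian metric $g_R$ on $M$ and $t\in C^\infty(M)$ with $dt(v)\ge|v|_{g_R}$ for all future causal vertical vectors $v$.*

(d) *$M$ has a Cauchy slice.*

(e) *Every hyperbolic operator is bijective on smooth sections with vertically past (respectively future) compact support. Its inverse $G^+$ (respectively $G^-$) satisfies $\operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f)$.*

(f) *There is a normally hyperbolic operator $P$ such that, for every smooth compactly supported $f$, the equation $Pu=f$ has a smooth solution with $\operatorname{supp}u\subset J^+(\operatorname{supp}f)$.*

*Under these conditions, the Cauchy problem for any hyperbolic operator, with any smooth source and any smooth data on any Cauchy slice, has a unique smooth solution on $M$.*

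*The conditions hold automatically if the fibres have compact Cauchy surfaces. For each $m\ge3$ they fail for some family on the trivial bundle $\mathbb R^m\times\mathbb R\to\mathbb R$.*

We call such families *uniformly globally hyperbolic*. The operators $G^\pm$ act fibrewise. They are therefore morphisms of sheaves of $C^\infty_U$-modules, as required in [BPS, Definition 5.5].

Let $\mathbf{Loc}^\infty_m(U)$ be the category of uniformly globally hyperbolic families over $U$. A morphism is a smooth map over $U$ that restricts on each fibre to an isometric embedding with causally convex image, preserving both orientations. It is automatically an open embedding of total spaces.

Condition (a) is stable under pullback and local on $U$. Since fibre bundles, tensors and maps glue, $\mathbf{Loc}^\infty_m$ is a stack.

### 2.2 Bundles of algebras

A *diffeology* on a set is a class of maps into it from open subsets of Euclidean spaces, called plots. The class must contain the constant maps, be closed under smooth precomposition, and be local on the domain. A map is smooth if it sends plots to plots.

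A *linear family* over $U$ is a disjoint union $V=\bigsqcup_{x\in U}V_x$ of vector spaces, with a diffeology making the projection, zero section and fibrewise linear operations smooth. A plot $W\to V$ lies *over* its projection $h:W\to U$.

We also consider families with a smooth bilinear form, and families of complex unital $*$-algebras with smooth operations. Morphisms are smooth fibrewise homomorphisms, and pullback is the fibre product. A *bundle* is a family locally isomorphic, with all its structure, to a product $U\times V_0$.

Bundles of each kind form a stack. To glue descent data, identify the fibres by the cocycle, and call a map a plot if it is locally a plot of one of the pieces. Smoothness of morphisms and local triviality are local conditions. We write $\mathbf{AlgBun}$ for the stack of bundles of $*$-algebras.

There will be two model spaces, both with the $\ell^2$ inner product.

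- The Fréchet space $\mathsf s$ of rapidly decreasing real sequences. Its plots are the smooth maps.
- The countable direct sum $\mathsf s^{(\mathbb N)}$. Its plots are locally smooth maps into a finite partial sum.

### 2.3 Free fields

Following Bär and Ginoux [BG], a *free field* on $M\in\mathbf{Loc}^\infty_m(U)$ consists of a bundle $E$, a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ on it, and an operator $P$. The operator is either

- *bosonic:* normally hyperbolic and fibrewise formally self-adjoint, or
- *fermionic:* symmetric hyperbolic and fibrewise formally skew-adjoint.

A morphism is a morphism of families covered by a smooth bundle map that is a pointwise isometric isomorphism and intertwines the operators. These data form a stack $\mathbf{Free}_m$.

Put $G=G^+-G^-$. The linear observables on a fibre are
$$
\mathfrak L_x=\Gamma_c(M_x,E)/P\,\Gamma_c(M_x,E),\qquad \tau([f],[f'])=\int_{M_x}\langle f,Gf'\rangle .
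$$
The usual field algebra is $\mathcal Q(\mathfrak L_x,\tau)$. Here $\mathcal Q(V,\tau)$ is the unital $*$-algebra generated by self-adjoint elements $\Phi(v)$, linear in $v\in V$, subject to
$$
[\Phi(v),\Phi(w)]=i\tau(v,w)\quad\text{(bosonic)},\qquad \{\Phi(v),\Phi(w)\}=\tau(v,w)\quad\text{(fermionic)}.
$$

**Theorem B.** *The spaces $(\mathfrak L_x,\tau)$ assemble into a stack morphism $\mathfrak L$ from $\mathbf{Free}_m$ to bundles with a bilinear form. The field algebras assemble into a stack morphism $\mathfrak A:\mathbf{Free}_m\to\mathbf{AlgBun}$. They have the following properties.*

1. *Let $H=\mathsf s$ if the Cauchy surfaces are compact, and $H=\mathsf s^{(\mathbb N)}$ otherwise. The typical fibre $V_0$ of $\mathfrak L$ is $H\oplus H$ with its standard symplectic form for bosons, and $H$ with its inner product for fermions.*
2. *The typical fibre of $\mathfrak A$ is $\mathcal Q(V_0)$, and smooth linear functionals separate its points.*
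3. *If $f$ is smooth with support proper over $U$, then $x\mapsto\Phi([f_x])$ is a smooth section.*
4. *Morphisms go to fibrewise injective morphisms. Causally disjoint fields commute for bosons and anticommute for fermions.*
5. *A morphism whose image contains a Cauchy surface in each fibre goes to an isomorphism of bundles.*

**Corollary.** *Let $\tilde U$ be a manifold and $\mu,\xi\in C^\infty(\tilde U,\mathbb R)$. In every dimension $m\ge2$, the Klein–Gordon operator $\Box+\mu^2+\xi\,\mathrm{scal}$ defines a stack morphism $\mathbf{Loc}^\infty_m\times\underline{\tilde U}\to\mathbf{AlgBun}$. On families with a vertical spin structure, the Dirac operator $\gamma^a\nabla_a+i\mu$ likewise defines a $\tilde U$-family of $U(1)$-equivariant smooth theories.*

*Proof.* Both operators are natural under morphisms and pullbacks. The first is bosonic. The second is fermionic for the form $\operatorname{Re}(\bar\psi\psi')$. Multiplication by a function in $C^\infty(U,U(1))$ preserves this form and commutes with the vertical Dirac operator, so it is a natural automorphism in $\mathbf{Free}_m(U)$. Compose with $\mathfrak A$. ∎

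### 2.4 The original target

For a theory $\mathfrak B$, call an observable on Minkowski space $\mathbb M$ *local* if it lies in the image of the algebra of a bounded double cone.

**Theorem C.** *Let $m\ge2$, and let $\mathfrak B:\mathbf{Loc}^\infty_m\to\mathbf{Alg}^{\rm sh}$ be a stack morphism whose underlying theory $\mathfrak B_{\rm pt}$ satisfies Einstein causality. Then any two local observables in $\mathfrak B_{\rm pt}(\mathbb M)$ commute.*

In particular, the Klein–Gordon theory has no smooth refinement with target $\mathbf{Alg}^{\rm sh}$. The proof uses only constant families and translations, so another choice of source stack containing these would not help.

## 3. Results used

We use standard causality theory on a single globally hyperbolic spacetime [O, BeSa]. In particular:

- The relation $\le$ is closed.
- For a spacelike Cauchy surface $S$, the set $J^+(p)\cap J^-(S)$ is compact, and every future inextendible causal curve enters $I^+(S)$.
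- Every point of $\partial J^+(p)\setminus\{p\}$ lies on a future null geodesic from $p$.

We also use four further results.

**(R1) Steep functions** [BS, Theorem 3]. Consider a field of nonzero pointed convex cones whose union is closed in the tangent bundle of a manifold. The cones may have empty interior. Suppose there are no nonconstant closed causal curves, and $J^+(K)\cap J^-(K')$ is compact for all compact $K,K'$. Then some smooth function satisfies $dt(v)\ge|v|$ on the cones, for a complete Riemannian metric.

**(R2) Limit curves** (see [BS]). For a closed field of pointed convex cones, a locally uniform limit of equi-Lipschitz causal curves is causal. If the curves are parametrized by arclength on $[0,\ell_n]$ with $\ell_n\to\infty$, the limit has no endpoint at infinity. The last assertion holds because near each point some function $\phi$ satisfies $d\phi(v)\geq|v|$ on the cones, and the integrated inequality passes to the limit.

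**(R3) Hyperbolic equations** [BGP, Chapter 3], [B, Sections 3 and 5]. Consider a hyperbolic operator on one globally hyperbolic spacetime.

- If the source and Cauchy data are supported in a compact set $K$, the Cauchy problem has a smooth solution supported in $J(K)$. Solutions are unique among all smooth sections.
- The operator is invertible on past compact and on future compact sections, with $\operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f)$.
- Green operators are compatible with restriction to causally convex open subsets.

**(R4) Singularities** [Sa, Theorem A.5], [F, Theorem 1.1(c)]. Let $P$ be normally hyperbolic on a globally hyperbolic spacetime. If $r$ lies on a future null geodesic from $p$, then $(r,p)$ is in the singular support of the kernel of $G^+$. Hence there are test sections $f$ supported arbitrarily near $p$ for which $G^+f$ is nonzero somewhere arbitrarily near $r$.

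## 4. Proof of Theorem A

### 4.1 The geometric conditions

**(a)⇒(b).** By (a), the sets $J^+(K)$ and $J^-(K')$ are closed. Let $p_n\le r_n\le q_n$ with $p_n\in K$ and $q_n\in K'$. We must find a convergent subsequence of $(r_n)$.

We may assume $p_n\to p$ and $q_n\to q$. The set $D=J^+(p)\cap J^-(q)$ is compact and contains $p$. Choose a relatively compact open neighbourhood $W$ of $D$ in $M$.

If infinitely many $r_n$ lie outside $W$, the causal curves from $p_n$ to $r_n$ meet $\partial W$ for infinitely many $n$. By (a), an accumulation point of these crossings lies in $D\cap\partial W=\emptyset$. Thus $r_n\in W$ eventually.

**(b)⇒(c).** Apply (R1) to the future causal vertical cones on $M$. Their causal curves are exactly the causal curves in the fibres.

**(c)⇒(d).** Put $S=t^{-1}(0)$. The restriction of $dt$ to each vertical space is nonzero and has spacelike kernel. An inextendible causal curve in a fibre has infinite $g_R$-length in both directions. So $t$ increases along it from $-\infty$ to $\infty$, and $S$ is a Cauchy slice.

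**(d)⇒(a).** Choose a complete Riemannian metric on $M$ and a future timelike vertical vector field of unit Riemannian length. This field is complete and transverse to $S$, and each orbit meets $S$ exactly once. Its flow gives a diffeomorphism over $U$,
$$
M\cong\mathbb R\times S,\qquad I^\pm(S)=\{\pm\lambda>0\},\qquad J^\pm(S)=\{\pm\lambda\ge0\},\tag{1}
$$
where $\lambda$ is the first coordinate. In particular, $I^\pm(S)$ are open and $J^\pm(S)$ are closed.

Let $p_n\le q_n$ with $p_n\to p$ and $q_n\to q$. Join $p_n$ to $q_n$ by a causal curve $\gamma_n$, parametrized by arclength on $[0,\ell_n]$. If a subsequence of $(\ell_n)$ is bounded, Arzelà–Ascoli and (R2) give $p\le q$.

Otherwise, after passing to a subsequence, $\gamma_n(\cdot)$ converges to a future inextendible causal curve from $p$, and $\gamma_n(\ell_n-\cdot)$ converges to a past inextendible causal curve from $q$. These enter $I^+(S)$ and $I^-(S)$ respectively. For some $a$ and all large $n$ we therefore have
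$$
\gamma_n(a)\in I^+(S),\qquad \gamma_n(\ell_n-a)\in I^-(S),\qquad a<\ell_n-a .
$$
This contradicts achronality of the fibres of $S$.

**Compact Cauchy surfaces.** Suppose that the limiting fibre $M_x$ in the last argument has a compact spacelike Cauchy surface $S_0$. Trivialize $M$ near $x$. By compactness, $S_0$ remains spacelike in nearby fibres, and future causal curves cross it only from its negative to its positive side. The same argument, with $I^\pm(S_0)\times U$ in place of $I^\pm(S)$, proves (a).

**Lemma 1.** *Assume (a)–(d). Let $K$ be compact, $T\in\mathbb R$, and $S$ any Cauchy slice. Then $J^+(K)\cap\{t\le T\}$ and $J^+(K)\cap J^-(S)$ are compact. The time-reversed statements also hold.*

*Proof.* Both sets are closed. The first is $g_R$-bounded by (c), hence compact. It remains to bound $t$ above on the second.

Suppose $p_n\le q_n\in J^-(S)$ with $p_n\in K$, $p_n\to p$ and $t(q_n)\to\infty$. Fix $T>t(p)$. For large $n$, a causal curve from $p_n$ to $q_n$ contains a point $r_n$ with $t(r_n)=T$. By the first assertion, these points accumulate at some $r\in J^+(p)\cap J^-(S)$ with $t(r)=T$. Since $T$ is arbitrary, this contradicts compactness of $J^+(p)\cap J^-(S)$ in the fibre of $p$. ∎

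### 4.2 Green operators and the Cauchy problem

Assume (a)–(d), and define $G^\pm$ fibrewise by (R3). We prove (e) for $G^+$; the other case follows by time reversal. The idea is to treat the parameters as additional space variables.

**Step 1: $P$ is symmetric hyperbolic and $f$ has compact support.** On the total space put
$$\hat g=4\,dt^2-g_R .$$
This form is negative definite on $\ker dt$ and positive on nonzero vertical causal vectors, so it is Lorentzian. Its future cone $\{v:2\,dt(v)\ge|v|_{g_R}\}$ contains the vertical future cone. Since $g_R$ is complete, each component of $(M,\hat g)$ is globally hyperbolic, with the level sets of $t$ as spacelike Cauchy surfaces.

A covector positive on the $\hat g$-cone is positive on the vertical cone. Thus $P$ is a symmetric hyperbolic system on the single spacetime $(M,\hat g)$.

Choose $t_0<\min_{\operatorname{supp}f}t$. By (R3) there is a smooth $u$ on $M$ with $Pu=f$ and $u|_{t=t_0}=0$. Uniqueness on each fibre gives $u=G^+f$.

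**Step 2: $P$ is normally hyperbolic and $f$ has compact support.** Choose a future unit timelike vertical field $\nu$, and connections on $E$ and on the vertical complement $\nu^\perp$. Give $\nu^\perp$ the metric $-g$, and write $\nabla^\perp$ for differentiation along $\nu^\perp$. On $E\oplus E\oplus((\nu^\perp)^*\otimes E)$ define
$$
ju=(u,\nabla_\nu u,\nabla^\perp u),\qquad L_0(u,a,b)=(\nabla_\nu u,\ \nabla_\nu a-\operatorname{tr}\nabla^\perp b,\ \nabla_\nu b-\nabla^\perp a).
$$
The second derivatives cancel in $L_0(ju)-(0,Pu,0)$. Since $ju$ is the full vertical $1$-jet of $u$, this expression equals $R(ju)$ for a smooth bundle endomorphism $R$. So $L=L_0-R$ satisfies
$$L(ju)=(0,Pu,0).$$

For any Euclidean metric on $E$, the symbol of $L$ is symmetric, and it is positive definite when $\xi(\nu)>|\xi|_{\nu^\perp}|$. Hence $L$ is symmetric hyperbolic. On each fibre, $j(G^+f)$ is the retarded solution of $Lv=(0,f,0)$. It is smooth on $M$ by Step 1, and so is its first component $G^+f$.

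**Step 3: general supports.** Let $A=\operatorname{supp}f$ be vertically past compact, and let $K$ be compact. Then $A_K=A\cap J^-(K)$ is compact. Choose $\chi\in C_c^\infty(M)$ equal to $1$ near $A_K$. On $K$ we have $G^+f=G^+(\chi f)$. As $K$ is arbitrary, $G^+f$ is smooth.

Moreover,
$$J^+(A)\cap J^-(K)=J^+(A_K)\cap J^-(K)$$
is compact by (b). So $J^+(A)$ is closed and vertically past compact, and it contains $\operatorname{supp}G^+f$. The identities $PG^+f=f=G^+Pf$ hold fibrewise. This proves (e).

**The Cauchy problem.** Use the splitting (1). The coefficient of the highest $\lambda$-derivative in $P$ is invertible along $S$. The equation $Pu=f$ and the data therefore determine a formal power series solution in $\lambda$, with coefficients smooth on $S$.

Borel's lemma gives a smooth $w$ with the prescribed data such that $f-Pw$ vanishes to infinite order on $S$. Write $f-Pw=r_++r_-$, with $r_\pm$ smooth and supported in $J^\pm(S)$. By Lemma 1 these supports are vertically past and future compact respectively. Then
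$$u=w+G^+r_++G^-r_-$$
solves $Pu=f$. The last two terms are smooth and vanish on one side of $S$, so they have zero Cauchy data. Uniqueness holds fibrewise.

### 4.3 Necessity

For (e)⇒(f), take the vertical wave operator.

**(f)⇒(a).** Suppose $p_n\le q_n$, $p_n\to p$, $q_n\to q$, and $q\notin J^+(p)$. Put $x_n=\pi(p_n)$ and $x=\pi(p)$. Since $\le$ is closed in $M_x$, we may assume the $x_n$ are distinct and different from $x$. Trivialize $M$ near $x$.

*We first find points $r_n\in\partial J^+(p_n)$ converging to a point outside $J^+(p)$.* Here the boundary is taken in $M_{x_n}$.

Choose a spacelike Cauchy surface $S_0$ of $M_x$ with $p\in I^+(S_0)$. It is connected and contains a point $q'\in I^-(p)$. Join $q$ to $S_0$ by a timelike or constant curve, and continue inside $S_0$ to $q'$. The resulting path $c$ lies in $J^-(q)\cup J^-(S_0)$, so it misses $J^+(p)$.

Transport $c$ to $M_{x_n}$ and precede it by a short path from $q_n$ to $(q,x_n)$. For large $n$ we have $(q',x_n)\in I^-(p_n)$, because a compact timelike curve stays timelike under small perturbations. The new path therefore starts in $J^+(p_n)$ and ends outside it. It contains a boundary point $r_n$. A subsequence converges to some $r\in c$, and $r\notin J^+(p)$.

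*We now construct a source that violates (f).* Choose pairwise disjoint open neighbourhoods $U_n$ of $x_n$ that do not contain $x$. By (R4), and extension from the fibre, there are sections $f_n\in\Gamma_c(M|_{U_n},E)$ and points $r_n'\in M_{x_n}$ such that

- $f_n$ is supported within distance $1/n$ of $p_n$,
- $r'_n$ is within distance $1/n$ of $r_n$,
- the fibrewise retarded solution $G^+f_n$ is nonzero at $r'_n$.

For sufficiently small $\varepsilon_n>0$, the sum $f=\sum\varepsilon_nf_n$ is smooth. Its support is compact and meets $M_x$ only at $p$.

Let $u$ be given by (f). Fibrewise uniqueness gives $u(r_n')=\varepsilon_nG^+f_n(r'_n)\ne0$. Hence $r\in\operatorname{supp}u\subset J^+(\operatorname{supp}f)$. This means $r\in J^+(p)$, a contradiction.

### 4.4 A family that is not uniformly globally hyperbolic

Let $m\ge3$. Let $C$ be $\mathbb R^2$ with a complete Riemannian metric containing the flat cylinder $(\mathbb R/\mathbb Z)\times(-1,1)$. The ultrastatic spacetime $X=\mathbb R\times C\times\mathbb R^{m-3}$ is globally hyperbolic and diffeomorphic to $\mathbb R^m$.

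Use Minkowski coordinates $(t,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{m-2}$. Reduction of $y$ modulo $1$ gives a local isometry $\phi:\{|z|<1\}\to X$. Put
$$
t'=\tfrac13(5t-4y),\qquad y'=\tfrac13(5y-4t),\qquad B=\{|t'|+|y'|<1,\ |t'|+|z|<\tfrac12\}.
$$
The set $B$ is bounded, convex and causally convex in Minkowski space, hence globally hyperbolic. Translating $y$ by $1$ changes $t'$ by $-4/3$. So $\phi$ is an embedding on the convex neighbourhood $\{|t'|<2/3,\ |z|<1\}$ of $\bar B$.

Let $M\subset X\times\mathbb R$ be the open set with fibres $M_0=\phi(B)$ and $M_x=X$ for $x\neq0$. The points $p=0$ and $q=(4/5,1,0)$ lie in $B$ and are spacelike separated there. In $X$, however, $\phi(q)\in I^+(\phi(p))$. So (a) fails.

It remains to trivialize $M\to\mathbb R$. By the disc theorem [P], $\phi|_{\bar B}$ extends to a diffeomorphism $\mathbb R^m\to X$. We may thus regard $M$ as an open subset of $\mathbb R^m\times\mathbb R$ whose fibres are convex and contain $0$. Choose a smooth $w:\mathbb R^{m+1}\to[0,1]$ with $M=\{w>0\}$, and set
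$$
\Psi(v,x)=\Big(v\int_0^1\frac{d\lambda}{w(\lambda v,x)},\ x\Big).
$$
On the ray in a unit direction $e$, this is $r\mapsto\int_0^r w(\lambda e,x)^{-1}d\lambda$, which has positive derivative. It tends to infinity at the end of the ray, because $w\le1$ and $w$ vanishes at least linearly at a finite endpoint. Hence $\Psi:M\to\mathbb R^m\times\mathbb R$ is a diffeomorphism over $\mathbb R$.

This completes the proof of Theorem A. ∎

## 5. Cauchy data form a locally trivial bundle

Let $Y\to U$ be a submersion and $F\to Y$ a vector bundle. Define a linear family $\mathcal D(Y,F)$ with fibres $\Gamma_c(Y_x,F)$. Its plots over $h:W\to U$ are the smooth sections on $h^*Y$ whose support is proper over $W$. A Euclidean metric on $F$ and a smooth positive vertical density give it a smooth $L^2$ inner product. In this section all isomorphisms are isometric.

By (1), a Cauchy slice $S$ has the property that $\mathbb R\times S\to U$ is a fibre bundle. However, $\mathbb R\times S_x$ does not determine the diffeomorphism type of $S_x$ [NC]. We therefore trivialize the spaces of sections without trivializing $S$.

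**Proposition 2.** *Let $S\to U$ be a submersion with nonempty connected fibres of dimension $k\ge1$, such that $\mathbb R\times S\to U$ is a fibre bundle. Let $F\to S$ be a Euclidean bundle of positive rank. Near $x_0\in U$, the family $\mathcal D(S,F)$ is isomorphic to $U\times\mathsf s$ if $S_{x_0}$ is compact, and to $U\times\mathsf s^{(\mathbb N)}$ otherwise.*

For a single manifold, such sequence space representations go back to Valdivia and Vogt [V], who used Pełczyński's decomposition method. See [BDN] for versions using orthonormal bases. We carry out that method isometrically and with parameters.

First let $Y_0$ be a compact manifold of positive dimension, with a Euclidean bundle $F$ of positive rank. Expansion in an orthonormal eigenbasis of a connection Laplacian gives
$$\Gamma(Y_0,F)\cong\mathsf s.\tag{2}$$
By Weyl's law and elliptic estimates, this is an isomorphism of Fréchet spaces, so it preserves plots. Consequently, for all $l,r\ge1$,
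$$
\mathcal X:=U\times\mathsf s^{(\mathbb N)}\cong\mathcal D(\mathbb N\times\mathbb T^l\times U,\ \mathbb R^r).\tag{3}
$$

For linear families with inner products, write $V\preceq V'$ if there are smooth linear maps $i:V\to V'$ and $i^*:V'\to V$ that are fibrewise adjoint and satisfy $i^*i=1$. This relation is transitive, and it implies $V'\cong V\oplus\ker i^*$. The plots of a countable orthogonal direct sum are, by definition, locally plots of finite partial sums.

**Lemma 3.** *If $V\preceq\mathcal X\preceq V$, then $V\cong\mathcal X$.*

*Proof.* Write $\mathcal X\cong V\oplus Z$ and $V\cong\mathcal X\oplus Z'$. Since $\mathcal X\cong\mathcal X^{(\mathbb N)}\cong\mathcal X\oplus\mathcal X$, we have
$$
\mathcal X\cong V^{(\mathbb N)}\oplus Z^{(\mathbb N)}\cong V\oplus\mathcal X\cong\mathcal X\oplus\mathcal X\oplus Z'\cong V.\qquad∎
$$

**Lemma 4.** *Let $Y,Y'\to U$ be submersions with Euclidean bundles $F,F'$ and positive vertical densities. Suppose we are given*

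- *open sets $Y_j\subset Y$ and functions $\chi_j\in C^\infty(Y)$ with $\sum_j\chi_j^2=1$, whose supports $K_j\subset Y_j$ are proper over $U$;*
- *open embeddings $e_j:Y_j\to Y'$ over $U$ with pairwise disjoint images, covered by isometric injections of $F|_{Y_j}$ into $F'$.*

*If the families $(K_j)$ and $(e_j(K_j))$ are locally finite, then $\mathcal D(Y,F)\preceq\mathcal D(Y',F')$.*

*Proof.* Use the densities to identify sections with vertical half-densities. Let $e_j^*$ denote pullback followed by orthogonal projection onto $F$. Set
$$
i(u)=\sum_je_{j*}(\chi_ju),\qquad i^*(v)=\sum_j\chi_j\,e_j^*v .
$$
These maps are adjoint. Disjointness of the images gives $i^*i=\sum\chi_j^2=1$.

The sets $K_j$ and $e_j(K_j)$ are proper over $U$, hence closed. So each summand sends plots to plots. Over a compact subset of its domain, a plot has compact support, so only finitely many summands contribute there. Thus $i$ and $i^*$ are smooth. ∎

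*Proof of Proposition 2.* The fibre $S_x$ is compact exactly when $H_k(\mathbb R\times S_x;\mathbb Z/2)\ne0$. Compactness is therefore locally constant in $x$.

**Compact fibres.** Lift the coordinate vector fields of a chart at $x_0$ to $S$. After shrinking $U$ to a small cube, their flows give an open embedding $S_{x_0}\times U\to S$ over $U$. Its image in each fibre is open and compact, so it is onto.

As $U$ is contractible, $F$ is isometric to the pullback of $F|_{S_{x_0}}$. Multiplying by the square root of a density ratio removes the dependence of the density on $x$. Now apply (2).

**Noncompact fibres.** Choose a chart $U_1\subset\mathbb R^d$ over which $\mathbb R\times S\cong N\times U_1$. Replace $U$ by a bounded open cube with $\bar U\subset U_1$. By Lemma 3, it suffices to prove two relations.

*(i) $\mathcal D(S,F)\preceq\mathcal X$.* Choose $\beta\in C_c^\infty(\mathbb R)$ with $\int\beta^2=1$. The maps $u\mapsto\beta(\lambda)u$ and $v\mapsto\int\beta v\,d\lambda$ show that
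$$\mathcal D(S,F)\preceq\mathcal D(\mathbb R\times S,F)\cong\mathcal D(N\times U,F).$$
Take a countable locally finite cover of $N$ by coordinate balls $O_j$, and functions $\chi_j\in C_c^\infty(O_j)$ with $\sum\chi_j^2=1$. The bundle $F$ has an orthonormal frame over the contractible set $O_j\times U$. Embed $O_j$ in the $j$-th copy of $\mathbb T^{k+1}$. Lemma 4 and (3) give $\mathcal D(N\times U,F)\preceq\mathcal X$.

*(ii) $\mathcal X\preceq\mathcal D(S,F)$.* Choose a proper continuous function $\rho:S|_{U_1}\to[0,\infty)$. Since the projection is open and $\bar U$ is compact, there is $n_0$ such that every fibre over $\bar U$ meets $\{\rho<n_0\}$. The fibres are closed, connected and noncompact. So each of them meets every *shell*
$$\{n<\rho<n+1\},\qquad n\ge n_0 .$$
The shells are open, pairwise disjoint and locally finite.

Cover $\mathbb T^k$ by finitely many open sets $O_\alpha\cong\mathbb R^k$, and choose $\psi_\alpha\in C_c^\infty(O_\alpha)$ with $\sum\psi_\alpha^2=1$. Assign a different shell $\Omega_{l,\alpha,c}$ to each triple $(l,\alpha,c)$ with $l\in\mathbb N$ and $c\in(\mathbb Z/2)^d$.

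Fix $l$, and let $\Omega$ be one of the finitely many shells with first index $l$. By the local form of a submersion, each point of $\bar U$ has a neighbourhood $Q$ admitting an open embedding $\mathbb R^k\times Q\to\Omega$ over $Q$. By the Lebesgue number lemma, there is $\delta_l>0$ such that these embeddings exist, for all these shells, over every nonempty set
$$
Q_{l,z}=U\cap\big(\delta_lz+(-\delta_l,\delta_l)^d\big),\qquad z\in\mathbb Z^d .
$$

Choose $\theta\in C_c^\infty((-1,1)^d)$ with $\sum_z\theta(x-z)^2=1$. In $Y=\mathbb N\times\mathbb T^k\times U$, put, for $j=(l,\alpha,z)$,
$$
Y_j=\{l\}\times O_\alpha\times Q_{l,z},\qquad \chi_j(l,y,x)=\psi_\alpha(y)\,\theta(x/\delta_l-z),
$$
with $\chi_j=0$ on the other tori. Let $e_j$ embed $Y_j$ over $U$ into the shell $\Omega_{l,\alpha,\,z\bmod2}$.

For fixed $l$, distinct $z$ that are congruent modulo $2$ give disjoint sets $Q_{l,z}$. So the images of the $e_j$ are pairwise disjoint. Each torus carries finitely many nonempty $Y_j$, and each shell receives finitely many, which gives local finiteness. The supports of the $\chi_j$ are proper over $U$. Finally, $Y_j$ is contractible, so $e_j^*F$ has a unit section.

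Lemma 4, applied to the trivial line bundle on $Y$, and (3) give (ii). ∎

## 6. Proof of Theorem B

### 6.1 Linear observables

Give
$$\mathfrak L(M,E,P)=\mathcal D(M,E)/P\,\mathcal D(M,E)$$
the quotient diffeology, whose plots are the maps that lift locally to plots of $\mathcal D(M,E)$. Its fibres are the spaces $\mathfrak L_x$.

A set proper over the base is vertically past and future compact. Theorem A, applied to pullback families, therefore shows that $Gf'$ is smooth for every plot $f'$. Hence $\tau$ is smooth.

The smooth sections of $\mathfrak L$ form exactly the quotient sheaf used in [BPS]. Indeed, suppose $f$ has proper support and $[f_x]=0$ for every $x$. Then $G^+f=G^-f$ is smooth, has proper support by (b), and is mapped to $f$ by $P$.

**Lemma 5.** *For every Cauchy slice $S$, taking the Cauchy data of $Gf$ defines an isomorphism of linear families*
$$\mathfrak L(M,E,P)\longrightarrow\mathcal D(S,E|_S)^{\oplus\operatorname{ord}P}.$$

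*Proof.* The map is well defined because $GP=0$. If the data vanish on a fibre, then $G^+f=G^-f$ has compact support there, so $[f]=0$. Thus the map is injective.

To check smoothness on plots over $h$, replace $M$ and $S$ by their pullbacks. If $f$ has proper support $A$, the data of $Gf$ are smooth and supported in $J(A)\cap S$. This set is proper by Lemma 1.

Conversely, take smooth data with proper support $B$. Theorem A gives a smooth solution of $Pu=0$ with these data. By (R3) it vanishes outside $J(B)$. Choose $\chi\in C^\infty(\mathbb R)$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
$$f=P(\chi(t)u).$$
This section is supported in $J(B)\cap\{|t|\le1\}$, which is proper by Lemma 1. Fibrewise, $G^+f=\chi(t)u$ and $G^-f=(\chi(t)-1)u$. So $Gf=u$. This proves surjectivity and smoothness of the inverse. ∎

We next express $\tau$ in terms of the data of $u=Gf$ and $u'=Gf'$, by the usual Green identities [BG]. On each fibre,
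$$
\tau([f],[f'])=\int_{J^-(S_x)}\langle PG^+f,u'\rangle+\int_{J^+(S_x)}\langle PG^-f,u'\rangle .\tag{4}
$$
The sections $G^\pm f$ have compact support in the respective regions, so we may integrate by parts.

*Bosons.* There is a unique vertical connection for which $P-\operatorname{tr}_g\nabla^2$ has order zero [BGP, Lemma 1.5.5]. It is given by
$$2\nabla_{\operatorname{grad}\phi}u=P(\phi u)-\phi Pu-(\Box\phi)u,$$
so it is smooth on $M$. By uniqueness and self-adjointness, it preserves $\langle\cdot,\cdot\rangle$. Then (4) becomes
$$
\tau([f],[f'])=\int_{S_x}\big(\langle\nabla_\nu u,u'\rangle-\langle u,\nabla_\nu u'\rangle\big).
$$
Choose a Euclidean metric $(\cdot,\cdot)$ on $E|_S$, and write $\langle v,w\rangle=(Zv,w)$. In the variables $(u,Z\nabla_\nu u)$, this is the standard symplectic form on $\mathcal D(S,E|_S)^{\oplus2}$.

*Fermions.* Skew-adjointness turns (4) into
$$
\tau([f],[f'])=\int_{S_x}\langle\sigma(\nu^\flat)u,u'\rangle .
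$$
This is the $L^2$ product for the Euclidean metric $\langle\sigma(\nu^\flat)\cdot,\cdot\rangle$ on $E|_S$.

By (1), Proposition 2 applies to $S$. Hence $(\mathfrak L,\tau)$ is a bundle with the fibre stated in part 1.

### 6.2 Morphisms and base change

For a morphism $\iota:M\to M'$ of free fields, extension by zero preserves smoothness and properness of supports. It commutes with $P$, and $\iota^*G'\iota_*=G$ by (R3). It therefore induces a smooth map $\mathfrak L(\iota)$ preserving $\tau$. This map is fibrewise injective because $\tau$ is nondegenerate.

For $h:U'\to U$, the bundles $h^*\mathfrak L(M)$ and $\mathfrak L(h^*M)$ have the same fibres. In both, a plot over $h':W\to U'$ is locally represented by a properly supported section on $(hh')^*M$. The fibrewise identity is thus a natural isomorphism between them. The coherence axioms hold because they hold on each fibre. So $\mathfrak L$ is a stack morphism.

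Now suppose every $\iota(M_x)$ contains a Cauchy surface of $M'_x$. An inextendible timelike curve in $M'_x$ meets $\iota(M_x)$. By causal convexity, it does so in a single segment, which is inextendible in $M_x$. The curve therefore meets $\iota(S_x)$ exactly once.

Thus $\iota(S)$ is a Cauchy slice of $M'$. Under the isomorphisms of Lemma 5 for $S$ and $\iota(S)$, the map $\mathfrak L(\iota)$ becomes the identity. It is therefore an isomorphism of bundles.

### 6.3 Quantization

Let $(V,\tau)$ be a linear family with a smooth antisymmetric or symmetric form. Put $\mathcal Q(V)=\bigsqcup_x\mathcal Q(V_x,\tau_x)$. Its plots over $h:W\to U$ are the maps that are locally finite sums of terms
$$
w\longmapsto c(w)\,\Phi(v_1(w))\cdots\Phi(v_n(w)),\qquad n\geq 0,
$$
where $c$ is a smooth complex function and the $v_i$ are plots of $V$ over $h$.

This is a diffeology, and the algebra operations and $\Phi$ are smooth. The construction is functorial for smooth maps preserving $\tau$. It commutes with pullback, because $\mathcal Q(h^*V)$ and $h^*\mathcal Q(V)$ have the same fibres and plots. In particular, $\mathcal Q(U\times V_0)=U\times\mathcal Q(V_0)$, so $\mathcal Q$ sends bundles to bundles.

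Hence $\mathfrak A=\mathcal Q\circ\mathfrak L$ is a stack morphism to $\mathbf{AlgBun}$. Part 3 holds by construction, and part 5 follows from §6.2.

Symmetrization, respectively antisymmetrization, identifies $\mathcal Q(V_x)$ naturally, as a vector space, with the symmetric, respectively exterior, algebra of $V_x\otimes\mathbb C$. So $\mathcal Q$ preserves injections. The form $\tau$ vanishes on causally disjoint supports by (R3). This proves part 4.

For part 2, let $\lambda_1,\dots,\lambda_n$ be coordinate functionals on the sequence space $V_0$. On the degree $n$ part of the symmetric or exterior algebra, define a functional by the permanent or determinant of $(\lambda_a(v_b))$. Let it vanish in other degrees.

These functionals separate points, because the coordinate functionals span the dual of every finite-dimensional subspace of $V_0$. They are also smooth. Indeed, the commutation relations express $\Phi(v_1)\cdots\Phi(v_l)$ as a finite sum of (anti)symmetrized products of the $v_a$, with coefficients polynomial in the smooth functions $\tau(v_a,v_b)$.

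This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Put $A=\mathfrak B_{\rm pt}(\mathbb M)$. Fix a spacelike vector $e$, and let $\alpha_s$ be the automorphism of $A$ induced by translation by $se$.

**Step 1: orbits are locally finite-dimensional.** Let $c:\mathbb R\to{\rm pt}$. In $\mathbf{Alg}^{\rm sh}$, the pullback $c^*A$ is the sheafification of $W\mapsto A\otimes_{\mathbb C}C^\infty(W,\mathbb C)$. Its sections are the $A$-valued functions that are locally finite sums $\sum_if_i(s)a_i$ with smooth $f_i$. Pullback along the inclusion $i_s:{\rm pt}\to\mathbb R$ of a point evaluates such a section at $s$.

The constant family $c^*\mathbb M$ has the automorphism $T(p,s)=(p+se,s)$. The coherence isomorphism $c^*A\cong\mathfrak B_{\mathbb R}(c^*\mathbb M)$ turns $\mathfrak B_{\mathbb R}(T)$ into an automorphism $\Theta$ of $c^*A$.

Naturality of the coherence isomorphism for $i_s$, together with the coherence axioms for $c\circ i_s=\mathrm{id}$, gives $i_s^*\Theta=\alpha_s$. Thus $\Theta(a\otimes1)$ is the function $s\mapsto\alpha_s(a)$. Every orbit is therefore locally a smooth curve in a finite-dimensional subspace of $A$.

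**Step 2: orbits are analytic.** Fix $a\in A$, and let
$$V_\varepsilon=\operatorname{span}\{\alpha_s(a):|s|<\varepsilon\}.$$
These spaces are finite-dimensional for small $\varepsilon$, and they shrink as $\varepsilon$ decreases. So they equal one space $V$ for all $\varepsilon\le\varepsilon_0$, for some $\varepsilon_0>0$. For $|r|<\varepsilon_0/2$,
$$\alpha_rV=\alpha_rV_{\varepsilon_0/2}\subset V_{\varepsilon_0}=V.$$
By the group law, $V$ is invariant under every $\alpha_r$. By Step 1, the restrictions form a smooth one-parameter group. Hence $\alpha_s(a)=e^{sD}a$ for some $D\in\operatorname{End}(V)$.

**Step 3: causality.** Let $a$ and $b$ be localized in bounded double cones $O$ and $O'$. The function
$$s\longmapsto[\alpha_s(a),b]$$
is real analytic on $\mathbb R$, with values in the finite-dimensional space $[V,b]$. For large $s$, the regions $O+se$ and $O'$ are causally disjoint, so the function vanishes there. It therefore vanishes identically, and $[a,b]=0$. ∎

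The same proof excludes the Dirac field on spin families. For $[f]\ne0$, the anticommutator $\{\alpha_s\Phi([f]),\Phi([f])\}$ vanishes for large $s$ but not at $s=0$, so it cannot be analytic. The argument needs a spacelike vector, which explains why the target $\mathbf{Alg}^{\rm sh}$ presents no such obstruction in dimension one.
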